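\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Partial Regularity for Stationary Solutions to the
Supercritical Lane--Emden System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the singular set of a stationary solution to the supercritical
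system $-\Delta u=|v|^{p-1}v$, $-\Delta v=|u|^{q-1}u$ has zero
$(n-m)$-dimensional Hausdorff measure, where $m=2(p+1)(q+1)/(pq-1)$. In dimension
$n=3$ the result holds for all exponents and without sign condition. For
nonnegative solutions it holds in every dimension, in an explicit range of
exponents which includes $\min\{p,q\}\le2$ and $m\ge5$.
\end{abstract}

\section{Introduction}

Finite energy solutions of a supercritical elliptic problem can be very
irregular. Harmonic maps, for example, may be discontinuous at every point
\cite{Riv}. The picture changes for {\it stationary} solutions, which are also
critical under deformations of the independent variable. Stationary harmonic
maps are smooth away from a closed $\HH^{n-2}$-null set \cite{Ev,Be}. Pacard
\cite{Pa} obtained the corresponding theorem for positive solutions of
$-\Delta u=u^p$, with $n-2\frac{p+1}{p-1}$ in place of $n-2$ (see \cite{FWZ} for
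recent refinements). In both problems a monotonicity formula carries the
smallness of the energy from one ball to all smaller balls.

In this paper we study the same question for the Lane--Emden system
\begin{equation}\label{LE}
-\Delta u=|v|^{p-1}v,\qquad -\Delta v=|u|^{q-1}u\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subseteq\R^n$ is open, $p,q>0$ and $pq>1$. We define $m>2$,
$\alpha$ and $\beta$ by
\begin{equation}\label{defm}
\frac1{p+1}+\frac1{q+1}=1-\frac2m,\qquad \alpha=\frac m{q+1},\qquad
\beta=\frac m{p+1}.
\end{equation}
The system is invariant under the scaling
\begin{equation}\label{scaling}
(u,v)\mapsto\big(r^\alpha u(x_0+r\,\cdot),\ r^\beta v(x_0+r\,\cdot)\big),
\end{equation}
and the Sobolev hyperbola is the curve $m=n$. We always assume that the system
is supercritical, that is $n>m$. We write
\begin{gather*}
f=|u|^{q-1}u,\qquad g=|v|^{p-1}v,\\
e=|u|^{q+1}+|v|^{p+1},\qquad W=\frac{|u|^{q+1}}{q+1}+\frac{|v|^{p+1}}{p+1}.
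\end{gather*}

By a weak solution we mean a pair with $e\in L^1_{loc}(\Omega)$ which solves
\eqref{LE} in the sense of distributions. Then $u\in W^{2,(p+1)/p}_{loc}$ and
$v\in W^{2,(q+1)/q}_{loc}$. For compactly supported functions we have the
Gagliardo--Nirenberg inequalities \cite{Ni}
\begin{equation}\label{GN}
\|\nabla w\|_a^2\le C\|w\|_{q+1}\|\nabla^2w\|_{\frac{p+1}p},\qquad
\|\nabla z\|_b^2\le C\|z\|_{p+1}\|\nabla^2z\|_{\frac{q+1}q},
\end{equation}
where $\frac2a=\frac1{q+1}+\frac p{p+1}$ and
$\frac2b=\frac1{p+1}+\frac q{q+1}$. Since $\frac1a+\frac1b=1$, the product
$|\nabla u||\nabla v|$ is locally integrable, and so is the Lagrangian
$\nabla u\cdot\nabla v-W$ of \eqref{LE}. Variations of the domain lead to the
following notion.

\begin{Definition}
A weak solution of \eqref{LE} is called stationary if
\begin{equation}\label{stat}
\dv\big(\BB(u,v)-W I\big)=0\quad\text{in }\mathcal D'(\Omega),
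\end{equation}
where $\BB(u,v)=(\nabla u\cdot\nabla v)I-\nabla u\otimes\nabla v
-\nabla v\otimes\nabla u$.
\end{Definition}

Classical solutions are stationary, and they satisfy
\[
\frac d{dr}\Big[r^{m-n}\int_{B_r}(\nabla u\cdot\nabla v-W)\Big]
=r^{m-n}\int_{\partial B_r}\Big(2\,\partial_ru\,\partial_rv
+\frac\alpha r\,u\,\partial_rv+\frac\beta r\,v\,\partial_ru\Big).
\]
When $u=v$, the leading term on the right is a square, and this is the origin
of Pacard's formula. For the system, $\partial_ru\,\partial_rv$ has no sign. If
one exponent equals $1$, then \eqref{LE} is a biharmonic equation, for which
D\'avila, Dupaigne, Wang and Wei \cite{DDWW} found a monotonicity formula. We
know of no such formula for general $p$ and $q$.

We replace monotonicity by a comparison of ranks. On the one hand, if a matrix
field with integrable divergence concentrates on a set which is small in
dimension $n-m$, then suitable local averages of the field are close to matrices
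of rank less than $n-m$. We see this by integrating along the fibres of a
projection. On the other hand, the equations force the averages of the stress
tensor in \eqref{stat} to have rank at least $n-m$ wherever the energy
concentrates. Hence a solution with small energy cannot concentrate, and its
energy decays almost like that of a pair of harmonic functions.

To state the result we set
\[
d=\lfloor m\rfloor+1,\qquad
\kappa=\frac{\big(\sqrt{p+1}+\sqrt{q+1}\,\big)^2}{4\sqrt{(p+1)(q+1)}}.
\]

\begin{Theorem}\label{main}
Let $n>m$ and let $(u,v)$ be a stationary solution of \eqref{LE}. Suppose that
one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $n\le m+1$;
\item[\rm(b)] $u,v\ge0$ and $\min\{p,q\}\le2$;
\item[\rm(c)] $u,v\ge0$ and $\kappa m<d$.
\end{itemize}
Then there is an open set $\OO\subseteq\Omega$ with
\[
u,v\in C^2(\OO)\qquad\text{and}\qquad \HH^{n-m}(\Omega\setminus\OO)=0 .
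\]
Nonnegative solutions belong to $C^\infty(\OO)$.
\end{Theorem}

Since $m>2$, condition (a) always holds for $n=3$. In this dimension the
question is therefore settled for all supercritical exponents and for solutions
of any sign.

In arbitrary dimension, (b) and (c) cover all nonnegative solutions when
$m\ge5$. Indeed, if $q\ge p>2$, then \eqref{defm} gives $m<6$ and
$t:=\frac{q+1}{p+1}<\frac m{2m-6}$, whence
\[
\kappa-1=\frac{(\sqrt t-1)^2}{4\sqrt t}\le\frac{(t-1)^2}{16}
<\frac{(6-m)^2}{256}<\frac{6-m}m .
\]
Condition (c) also holds whenever $p=q$, so that Pacard's theorem is the special
case $u=v$. Two situations with $n>m+1$ remain open. One is that of
sign-changing solutions. The other is that of nonnegative solutions with $p,q>2$
and $\kappa m\ge d$, which requires $m<5$ and $p\ne q$. The conditions (a)--(c)
enter the proof only through inequality \eqref{key} below.

Singular sets whose dimension is the largest integer strictly below $n-m$ do
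occur. Write $x=(x',x'')\in\R^d\times\R^{n-d}$. As $\alpha+\beta=m-2<d-2$, the
pair $(c_1|x'|^{-\alpha},c_2|x'|^{-\beta})$ is a weak solution for suitable
$c_1,c_2>0$. It is stationary: on $\{|x'|=\varepsilon\}$ the stress tensor maps
the normal $\nu$ to $c\,\varepsilon^{-m}\nu$, so that testing it with a smooth
vector field leaves a boundary term of order $\varepsilon^{d-m}$.

Much of the literature on \eqref{LE} deals with Liouville theorems in the
subcritical range; see \cite{So,OA}. In the supercritical range, the closest
results known to us assume stability. The singular set of extremal solutions is
estimated in \cite{DDWW} for the biharmonic equation and by Hajlaoui \cite{Ha}
for the system, and stable entire solutions are studied in \cite{DGH}. We are
not aware of an earlier partial regularity theorem for stationary solutions with
$p\neq q$ and $p,q\ne1$, in any dimension.

The link between concentration and low rank is not new. It goes back to Allard's
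strong constancy lemma \cite{Al} and to De Philippis and Rindler \cite{DR}, and
it has recently been developed by Gennaioli and Rindler \cite{GR} and by De
Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}. The estimates of
\cite{DGPR} require a pointwise convex constraint which our stress tensor does
not satisfy, so we prove directly the variant that we need. A constancy lemma is
also used by Fu, Wang, Wang and Wu \cite{FWWW} to obtain small-energy regularity
for $-\Delta u=\exp u$.

\section{Preliminary Estimates of the Local Energy}

We begin with some notation. The ball with centre $x$ and radius $r$ is
$B_r(x)$, and $B_r=B_r(0)$. The Lebesgue measure of a set $E$ is $|E|$, and
$\HH^s_\infty(E)$ is the infimum of $\sum r_i^s$ over all countable coverings of
$E$ by balls of radii $r_i$. For a matrix $A$, we denote by $|A|$ the
Hilbert--Schmidt norm and by $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ the singular
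values. Each $\sigma_i$ is a $1$-Lipschitz function of $A$. Divergences are
taken row by row, and $\Gamma$ is the fundamental solution of $-\Delta$ in
$\R^n$. Unless otherwise indicated, constants depend only on $n,p,q$. We put
\[
\gamma=n-m,\qquad k=n-d+1,
\]
so that $k$ is the least integer with $k\ge\gamma$. We fix a radial function
$\phi\in C_c^\infty(B_1)$, positive on $\overline B_{1/2}$, such that
$\psi=\phi^2$ has integral $1$, and we set $\psi_r=r^{-n}\psi(\cdot/r)$.

The quantity which is invariant under \eqref{scaling} is
\[
\EE(x_0,r)=r^{m-n}\int_{B_r(x_0)}e\,dx .
\]
From now on one of the cases (a), (b), (c) is fixed. In cases (b) and (c), all
solutions are understood to be nonnegative. Theorem \ref{main} will follow from
the next statement.

\begin{Theorem}\label{small}
There are $\varepsilon_0,C>0$ such that, if $(u,v)$ is stationary in $B_r(x_0)$
and $\EE(x_0,r)\le\varepsilon_0$, then $u,v\in C^2(B_{r/2}(x_0))$ and
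\[
\sup_{B_{r/2}(x_0)}e\le Cr^{-m}\EE(x_0,r).
\]
\end{Theorem}

The next two subsections contain the upper and the lower bound on the rank. The
third one combines them into a decay estimate.

\subsection{Estimates of matrix fields with integrable divergence}

The first lemma concerns fields whose direction is almost constant. Its proof
follows the arguments of \cite{Al,DR}.

\begin{Lemma}\label{proj}
For every $\eta\in(0,1)$ there is $\varepsilon\in(0,1)$ with the following
property. Let $Z\in L^1(\R^n;\R^{n\times n})$ vanish outside $B_1$, with
$\dv Z\in L^1(\R^n)$, and let $E$ be a Borel set with
$\HH^k_\infty(E)<\varepsilon$. Then
\[
\sigma_k\Big(\int Z\Big)\le\eta\big(\|Z\|_1+\|\dv Z\|_1\big)
+\frac1\varepsilon\Big[\int|Z|-\Big|\int Z\Big|
+\int_{\R^n\setminus E}|Z|\Big].
\]
\end{Lemma}

\begin{proof}
We may suppose that $\|Z\|_1+\|\dv Z\|_1=1$. If the inequality fails, then
$\sigma_k(\int Z)>\eta$ and the square bracket is less than $\varepsilon$. The
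matrix $A=\int Z/|\int Z|$ satisfies $\sigma_k(A)>\eta$. By the Cauchy--Schwarz
inequality,
\[
\Big(\int\big|Z-|Z|A\big|\Big)^2\le\int_{\{Z\ne0\}}|Z|\,
\Big|\frac Z{|Z|}-A\Big|^2=2\int|Z|-2\Big|\int Z\Big|<2\varepsilon .
\]
The singular value decomposition provides $k\times n$ matrices $\pi$ and $L$
such that $\pi$ has orthonormal rows, $LA=\pi$ and $|L|\le C/\eta$. Let $\pi_\#$
denote integration along the fibres of $\pi\colon\R^n\to\R^k$, and set
\[
\theta=\pi_\#|Z|,\qquad R=\pi_\#\big(L(|Z|A-Z)\pi^T\big),\qquad
F=\pi_\#(L\dv Z).
\]
These functions vanish outside the unit ball of $\R^k$. Testing $\dv Z$ with
functions of $\pi x$, we find $\nabla\theta=\dv R+F$. Moreover
\[
\eta<\int\theta\le1,\qquad \|R\|_1\le C\sqrt\varepsilon/\eta,\qquad
\|F\|_1\le C/\eta .
\]
By projecting a covering of $E$ we obtain a set $E'\subset\R^k$ with
$|E'|\le C\varepsilon$ and $\int_{\R^k\setminus E'}\theta<\varepsilon$.

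Let a subscript $t\in(0,1)$ denote convolution in $\R^k$ with a standard radial
mollifier of radius $t$, and let $\Phi$ be the fundamental solution of $\Delta$
in $\R^k$. For $0<s<t$ we have
\[
\theta_t-\theta_s=\sum_{i,j}\partial_{ij}\Phi*(R_t-R_s)_{ij}
+\sum_i\big((\partial_i\Phi)_t-(\partial_i\Phi)_s\big)*F_i=:H_1+H_2 .
\]
The mean value property gives $\|(\nabla\Phi)_t-\nabla\Phi\|_1\le Ct$, so that
$\|H_2\|_1\le Ct/\eta$. The weak $(1,1)$ inequality for singular integrals
\cite{St} gives $\int_{\{|y|<2\}}|H_1|^{1/2}\le C\|R\|_1^{1/2}$. Now $\theta_t$
is supported in $\{|y|<2\}$, $\theta_t\le Ct^{-k}$ and $\theta_s\ge0$. Hence
\[
(\theta_t-\theta_s)^+\le Ct^{-k/2}|H_1|^{1/2}\one_{\{|y|<2\}}+|H_2| .
\]
We integrate and let $s\to0$. It follows that
\begin{align*}
\eta<\int\theta_t&\le\int_{E'}\theta_t+\int_{\R^k\setminus E'}\theta
+\int(\theta_t-\theta)^+\\
&\le Ct^{-k}\varepsilon+\varepsilon
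+Ct^{-k/2}\varepsilon^{1/4}\eta^{-1/2}+Ct/\eta .
\end{align*}
This is impossible if first $t$ and then $\varepsilon$ are small enough.
\end{proof}

We shall average over balls whose radius depends on the centre. Let
$r\colon\R^n\to[0,1]$ be $\delta$-Lipschitz with $\delta\le1/8$, and let
$\UU=\{r>0\}$. For $x\in\UU$ we write
\[
\av{G}(x)=\frac1{|B_{2r(x)}|}\int_{B_{2r(x)}(x)}|G| .
\]
On $B_{2r(x)}(x)$ we have $|r-r(x)|\le2\delta r(x)$. Therefore this ball lies in
$\UU$, and Fubini's Theorem yields
\begin{equation}\label{fub}
\int_\UU\av G\le C\int_\UU|G| .
\end{equation}
For the same reason, for all $x,y\in\UU$,
\begin{equation}\label{kern}
|\psi_{r(y)}(x-y)-\psi_{r(x)}(x-y)|\le C\delta\,r(x)^{-n}
\one_{\{|x-y|<2r(x)\}} .
\end{equation}

\begin{Proposition}\label{lowrank}
For every $\eta\in(0,1)$ there is $\Lambda\ge1$ with the following property. Let
$S$ be a matrix field on $\R^n$ with $|S|\le\rho$ and
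$\|\rho\|_1+\|\dv S\|_1\le M$, where $M>0$. Then there is a
$\frac18$-Lipschitz function $r\colon\R^n\to[0,\eta]$ such that the set
$\UU=\{r>0\}$ has measure at most $\eta$, and
\begin{gather}
\int_{B_s(x)}\rho\le\Lambda Ms^{\gamma}\qquad
\text{for all $x\in\R^n$ and $s>r(x)$},\label{growth}\\
\int_\UU\sigma_k\big(\psi_{r(x)}*S(x)\big)\,dx\le\eta M .\label{rank}
\end{gather}
\end{Proposition}

\begin{proof}
We may take $M=1$. The parameters $\delta\in(0,1/8]$, $J\in\mathbb N$ and
$R\ge4/\delta$ will be chosen at the end, in terms of $\eta$.

\step1 {\it The radii.} Let $1\le l\le J+1$. We call a pair
$(y,s)\in\R^n\times[0,\infty)$ $l$-admissible if
$\int_{B_s(y)}\rho\ge(R^ls)^\gamma$, and we define
\[
r_l(x)=\sup\{s-\delta|x-y|:\ (y,s)\text{ is $l$-admissible}\},\qquad
\UU_l=\{r_l>0\}.
\]
The function $r_l$ is $\delta$-Lipschitz, and $0\le r_l\le R^{-l}$. It satisfies
\eqref{growth} with $\Lambda=R^{l\gamma}$. If $(y,s)$ is $(l+1)$-admissible,
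then $(y,Rs)$ is $l$-admissible. Hence $r_{l+1}\le r_l/R$.

The set $\UU_l$ is the union of the balls $B_{s/\delta}(y)$ with $(y,s)$
$l$-admissible. By Vitali's Covering Theorem it is covered by the fivefold
enlargements of a disjoint subfamily. For this subfamily
$\sum(R^ls_i)^\gamma\le1$, and so
\begin{equation}\label{vol}
|\UU_l|\le C\delta^{-n}R^{-\gamma}.
\end{equation}

We also need a local form of this estimate. Let $l\le J$, $x\in\UU_l$ and
$r=r_l(x)$. Suppose that $(y,s)$ is $(l+1)$-admissible and that
$B_{s/\delta}(y)$ contains a point $z\in B_r(x)$. Then
$(R-1)s\le r_l(z)\le9r/8$. Thus $s\le2r/R$ and
$B_{s/\delta}(y)\subset B_{2r}(x)$. For a disjoint family of such balls,
\[
\sum(R^{l+1}s_i)^\gamma\le\int_{B_{2r}(x)}\rho\le(2R^lr)^\gamma .
\]
Since $s_i\le r$ and $k\ge\gamma$, Vitali's Theorem now gives
\begin{equation}\label{content}
\HH^k_\infty\big(\UU_{l+1}\cap B_r(x)\big)\le C\delta^{-k}R^{-\gamma}r^k .
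\end{equation}

\step2 {\it Regularization of $S$.} We set $S_l=S$ outside $\UU_l$. For
$x\in\UU_l$ we set
\[
S_l(x)=\int_{\UU_l}\psi_{r_l(y)}(x-y)\Big[S(y)+\big(S(y)\nabla r_l(y)\big)
\otimes\frac{x-y}{r_l(y)}\Big]dy .
\]
Clearly $\|S_l\|_1\le2$. For $\varphi\in C_c^\infty(\R^n)$, the function
$\tilde\varphi(y)=\int\varphi(y+r_l(y)z)\psi(z)\,dz$ is Lipschitz and compactly
supported. Since $\nabla r_l=0$ almost everywhere outside $\UU_l$, the chain
rule gives
\[
\int S_l\nabla\varphi=\int S\nabla\tilde\varphi=-\int\tilde\varphi\,\dv S .
\]
In other words,
\[
\dv S_l=\one_{\R^n\setminus\UU_l}\dv S
+\int_{\UU_l}\psi_{r_l(y)}(\cdot-y)\dv S(y)\,dy ,
\]
and so $\|\dv S_l\|_1\le1$.

Let $l\le J$, $x\in\UU_l$, $r=r_l(x)$, and let $\av\cdot$ refer to $r_l$. Then
\begin{equation}\label{close}
|S_l(x)-\psi_r*S(x)|+|\psi_r*S_{l+1}(x)-\psi_r*S(x)|\le C\delta\av\rho(x).
\end{equation}
For the first term this follows from \eqref{kern}. With $r'=r_{l+1}(y)$, the
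second term is at most
\[
\iint\Big(|\psi_r(x-y-r'z)-\psi_r(x-y)|+\delta\,\psi_r(x-y-r'z)\Big)
\psi(z)\rho(y)\,dz\,dy .
\]
As $r'\le(r+\delta|x-y|)/R$, only points $y\in B_{2r}(x)$ contribute. At these
points $r'\le2r/R\le\delta r$, and \eqref{close} follows.

\step3 {\it Choice of a level.} The sets $\UU_l$ decrease, so that
\[
\sum_{l=1}^J\Big(\|S_{l+1}\|_1-\|S_l\|_1
+\int_{\UU_l\setminus\UU_{l+1}}\rho\Big)\le3 .
\]
We pick $l$ for which the summand is at most $3/J$, and we put $r=r_l$,
$\UU=\UU_l$ and $Y=S_{l+1}$. For $x\in\UU$ let
\[
D(x)=\psi_{r(x)}*|Y|(x)-\big|\psi_{r(x)}*Y(x)\big|\ge0 .
\]
By \eqref{fub} and \eqref{kern}, the integral over $\UU$ of the first term is at
most $\int_\UU|Y|+C\delta$. By \eqref{fub} and \eqref{close}, the integral of
$|\psi_{r(x)}*Y(x)|$ is at least $\int_\UU|S_l|-C\delta$. Since $Y=S_l$ outside
$\UU$ and $Y=S$ outside $\UU_{l+1}$, we obtain
\begin{equation}\label{defect}
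\int_\UU D+\int_{\UU\setminus\UU_{l+1}}|Y|\le\frac3J+C\delta .
\end{equation}

\step4 {\it Conclusion.} Let $\eta'\in(0,1)$, and let $\varepsilon$ be the
corresponding constant in Lemma \ref{proj}. For $x\in\UU$ we apply that lemma to
\[
Z(z)=\psi(z)Y(x+r(x)z),\qquad E=\{z\in B_1:\ x+r(x)z\in\UU_{l+1}\}.
\]
By \eqref{content} this is allowed if $C\delta^{-k}R^{-\gamma}<\varepsilon$. We
get, at the point $x$,
\[
\sigma_k\big(\psi_{r(x)}*Y\big)\le C\eta'\big(\av Y+\av{\dv Y}\big)
+\frac C\varepsilon\big(D+\av{Y\one_{\UU\setminus\UU_{l+1}}}\big).
\]
We integrate over $\UU$ and use \eqref{fub}, \eqref{close} and \eqref{defect}.
This bounds the left side of \eqref{rank} by
$C\eta'+C\varepsilon^{-1}(J^{-1}+\delta)$. We choose first $\eta'$, and then $J$
and $\delta$, so that this is at most $\eta$. Finally we take
$R\ge\max\{4/\delta,1/\eta\}$ so large that Lemma \ref{proj} applies and the
right side of \eqref{vol} is at most $\eta$. The proposition holds with
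$\Lambda=R^{J\gamma}$.
\end{proof}

\subsection{Estimate of the stress tensor}

In this subsection we bound the $k$-th singular value of the averaged stress
from below. Stationarity is not needed here.

\begin{Proposition}\label{highrank}
There is $c>0$, and for every $\eta>0$ there is $C_\eta$, with the following
property. Let $(u,v)$ be a weak solution in $B_2$ with $\int_{B_2}e\le1$, and
let $u_*=\Gamma*(g\one_{B_2})$, $v_*=\Gamma*(f\one_{B_2})$. Then
\begin{multline*}
c\int\psi e\le\sigma_k\Big(\int\psi\,\big(\BB(u_*,v_*)-WI\big)\Big)
+\eta\int_{B_2}e\\
+C_\eta\Big(\|u\|_{L^1(B_2)}^{q+1}+\|v\|_{L^1(B_2)}^{p+1}\Big).
\end{multline*}
\end{Proposition}

\begin{proof}
Let $\kappa_0=1$ in cases (a) and (b), and $\kappa_0=\kappa$ in case (c). We
take $c=\frac1m-\frac{\kappa_0}d$, which is positive. Suppose that, for some
$\eta>0$ and every $j\in\mathbb N$, there is a solution which violates the
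inequality with $C_\eta=j$. Let $\EE_j\in(0,1]$ be the integral of its density
$e$ over $B_2$. We divide its two components by $\EE_j^{1/(q+1)}$ and
$\EE_j^{1/(p+1)}$ respectively. We call the resulting pair $(u,v)$, omitting the
index $j$, and we form $f,g,e,W$ from it. With
$\lambda=\EE_j^{2/m}\in(0,1]$ we have
\[
-\Delta u=\lambda g,\qquad-\Delta v=\lambda f,\qquad\int_{B_2}e=1,\qquad
u,v\to0\ \text{ in }L^1(B_2).
\]
Set $w=\Gamma*(g\one_{B_2})$ and $z=\Gamma*(f\one_{B_2})$. Then
\begin{equation}\label{contra}
\sigma_k(A_j)\le c\int\psi e-\eta,\qquad\text{where}\quad
A_j=\int\psi\,\big(\lambda\BB(w,z)-WI\big).
\end{equation}

\step1 {\it The limit of $A_j$.} The functions $g$ are bounded in
$L^{(p+1)/p}(B_2)$ and tend to zero in measure, hence weakly. Therefore $w$ is
bounded in $W^{2,(p+1)/p}(B_2)$ and tends to zero in $W^{1,(p+1)/p}(B_2)$. The
same holds for $z$, with $q$ in place of $p$. The functions $u-\lambda w$ and
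$v-\lambda z$ are harmonic and tend to zero in $L^1(B_2)$, hence uniformly on
$B_1$. Let
\[
N_j=\frac\lambda2\int\psi\,(\nabla w\otimes\nabla z+\nabla z\otimes\nabla w).
\]
For a unit vector $\xi$, an integration by parts, justified by \eqref{GN} and
mollification, gives
\begin{equation}\label{Nxi}
\xi\cdot N_j\xi=-\int\lambda z\,\partial_\xi(\psi\,\partial_\xi w)
=-\int v\,\partial_\xi(\psi\,\partial_\xi w)+o(1).
\end{equation}
Thus $N_j$ is bounded, and we may assume that $N_j\to N$. We sum \eqref{Nxi}
over an orthonormal basis, and then we exchange the roles of the two components.
We obtain
\[
\mu:=\tr N=\lim\int\psi|v|^{p+1}=\lim\int\psi|u|^{q+1}.
\]
In view of \eqref{defm}, it follows that
\[
\int\psi e\to2\mu,\qquad A_j\to A=\frac{2\mu}mI-2N .
\]
We claim that, for every $d$-dimensional subspace $\Pi\subseteq\R^n$, the trace
of the quadratic form $N$ on $\Pi$ satisfies
\begin{equation}\label{key}
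\tr_\Pi N\le\kappa_0\,\mu .
\end{equation}
Assume this for the moment. Let $\Pi$ be spanned by orthonormal eigenvectors of
$A$ whose eigenvalues have the moduli $\sigma_k(A),\dots,\sigma_n(A)$. Then
$\sigma_k(A)\ge\frac1d\tr_\Pi A\ge2c\mu$, which contradicts \eqref{contra}.

It remains to prove \eqref{key}. In case (a) we have $d=n$, and \eqref{key} is
the definition of $\mu$.

\step2 {\it Proof of \eqref{key} in case {\rm(b)}.} By symmetry we may assume
that $p\le2$. It is enough to show that $N$ is positive semidefinite. The
computation below is an elliptic counterpart of the energy identity of Guo,
Peng, Wang and Yuan \cite{GPWY} for the parabolic system, in which the same
restriction on $p$ appears.

The function $(1+v)^p-1-v^p$ tends to zero in measure, and its modulus is at
most $C(1+v^{(p-1)^+})$. Hence it tends to zero in $L^{(p+1)/p}(B_2)$. We
mollify $1+v\one_{B_2}$ at a sufficiently small scale, depending on $j$. This
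gives smooth functions $V\ge1$, superharmonic in $B_{3/2}$, such that
\[
V-1-v\to0\ \text{ in }L^{p+1}(B_2),\qquad
V^p-1-v^p\to0\ \text{ in }L^{(p+1)/p}(B_2).
\]
Let $\hat w=\Gamma*((V^p-1)\one_{B_2})$ and $h=\partial_\xi\hat w$. Then
$\hat w-w\to0$ in $W^{2,(p+1)/p}(B_2)$, and \eqref{Nxi} yields
\begin{equation}\label{Nlim}
\xi\cdot N\xi=\lim\int\psi\,h\,\partial_\xi V .
\end{equation}
In $B_2$ we have $-\Delta h=pV^{p-1}\partial_\xi V$. Put $Y=\nabla V/V$ and
\[
X=V^{1-p}\Big(h\nabla h-\frac12h^2Y\Big)
=\frac12\nabla\big(V^{1-p}h^2\big)-\frac{2-p}2V^{1-p}h^2Y .
\]
Expanding the divergence of the first expression, we find
\[
p\,h\,\partial_\xi V+\dv X=V^{1-p}\Big[\Big|\nabla h-\frac p2hY\Big|^2
+\frac{p(2-p)}4h^2|Y|^2-\frac{\Delta V}{2V}h^2\Big].
\]
We multiply by $\psi=\phi^2$ and integrate, using the second expression for $X$.
The first and the last term in the bracket are nonnegative, so that
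\[
p\int\psi h\,\partial_\xi V\ge\int V^{1-p}h^2\Big[(2-p)
\Big(\frac p4\phi^2|Y|^2-\phi\nabla\phi\cdot Y\Big)-\frac12\Delta\psi\Big].
\]
Since $p\le2$, completing the square gives
\begin{equation}\label{hardy}
\int\psi h\,\partial_\xi V\ge-C\int_{B_1}V^{1-p}h^2 .
\end{equation}

We show that the last integral tends to zero. For $0<t<1/2$ and $x\in B_1$ let
$I_tG(x)=\int_{B_t(x)}|x-y|^{1-n}G(y)\,dy$. For every $s\ge1$, this operator
maps $L^s(B_2)$ to $L^s(B_1)$ with norm at most $Ct$. On $B_1$,
\[
|h|\le CI_t(V^p)+Ct^{1-n}\|V^p-1\|_{L^1(B_2)} .
\]
For fixed $t$ the last term tends to zero, while $V^{1-p}\le V$ is bounded in
$L^1(B_1)$. If $p\le1$, H\"older's inequality gives
\[
\int_{B_1}V^{1-p}I_t(V^p)^2\le\|V\|_{L^{p+1}(B_1)}^{1-p}
\|I_t(V^p)\|^2_{L^{(p+1)/p}(B_1)}\le Ct^2 .
\]
If $1<p\le2$, then $V^{p-1}$ is superharmonic in $B_{3/2}$, and therefore
\[
I_t(V^p)^2\le I_t(V^{p-1})\,I_t(V^{p+1})\le Ct\,V^{p-1}I_t(V^{p+1}).
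\]
This leads to the same bound. Hence $\limsup\int_{B_1}V^{1-p}h^2\le Ct^2$ for
every $t$. By \eqref{Nlim} and \eqref{hardy}, $\xi\cdot N\xi\ge0$.

\step3 {\it Proof of \eqref{key} in case {\rm(c)}.} We write $P=p+1$ and
$Q=q+1$. Our test function is modelled on the logarithm of $u^Q/v^P$, the
quotient which appears in Souplet's pointwise comparison of the two components
\cite{So}. For smooth $U,V\ge1$ let
\[
\ell=Q\log U-P\log V,\qquad X=V\nabla U-U\nabla V .
\]
Then
\begin{align*}
\nabla\ell\cdot X&=Q\frac VU|\nabla U|^2+P\frac UV|\nabla V|^2
-(P+Q)\nabla U\cdot\nabla V\\
&\ge2\sqrt{PQ}\,|\nabla U||\nabla V|-(P+Q)\nabla U\cdot\nabla V=:\Theta(U,V).
\end{align*}
Let $H(s)=L\tanh(s/L)$ with $L>0$. Integrating $\dv(\psi H(\ell)X)$, we get
\begin{equation}\label{logtest}
\int\psi H'(\ell)\,\Theta(U,V)\le\int\psi H(\ell)(U\Delta V-V\Delta U)
-\int H(\ell)\nabla\psi\cdot X .
\end{equation}
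By mollification, \eqref{logtest} also holds for $U=1+\lambda w$ and
$V=1+\lambda z$. Indeed, $H$ and $H'$ are bounded and continuous, and in each of
the remaining products the factors lie locally in dual Lebesgue spaces. After
division by $\lambda$ we obtain
\[
\lambda\int\psi H'(\ell)\,\Theta(w,z)\le\int\psi H(\ell)(Vv^p-Uu^q)
-\int H(\ell)\nabla\psi\cdot(V\nabla w-U\nabla z).
\]
By the definition of $\ell$ we have $H(\ell)(V^P-U^Q)\le0$. For large $j$ we
have $|V-v|\le2$ on $B_1$, and so $|Vv^p-V^P|\le CV^{\max\{p,1\}}$ there.
Likewise $|Uu^q-U^Q|\le CU^{\max\{q,1\}}$. We use $|H(\ell)|\le|\ell|$ and let
$L\to\infty$. The result is
\[
\lambda\int\psi\,\Theta(w,z)\le C\int_{B_1}|\ell|\,\Big(V^{\max\{p,1\}}
+U^{\max\{q,1\}}+V|\nabla w|+U|\nabla z|\Big).
\]
The functions $V$ and $U$ are bounded in $L^P(B_1)$ and $L^Q(B_1)$. By the
Sobolev embedding, $\nabla w$ and $\nabla z$ are bounded in Lebesgue spaces with
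exponents larger than $P/p$ and $Q/q$. Thus the sum in parentheses is bounded in
$L^s(B_1)$ for some $s>1$. On the other hand, $\ell\to0$ in $L^t(B_1)$ for every
$1\le t<\infty$, because $|\ell|^t\le C_t(w+z)$. Hence the right side tends to
zero, and
\[
\limsup\ \lambda\int\psi|\nabla w||\nabla z|\le\frac{P+Q}{2\sqrt{PQ}}\,\mu .
\]
Reflection in $\Pi$ is an isometry, so the projections of the gradients on $\Pi$
satisfy
$2\nabla_\Pi w\cdot\nabla_\Pi z\le\nabla w\cdot\nabla z+|\nabla w||\nabla z|$.
Consequently
\[
\tr_\Pi N\le\frac12\Big(1+\frac{P+Q}{2\sqrt{PQ}}\Big)\mu=\kappa\mu .\qedhere
\]
\end{proof}

\subsection{Estimate of $|u|^{q+1}+|v|^{p+1}$}

\begin{Proposition}\label{decay}
There is $C_0>0$, and for every $\eta>0$ there is $\varepsilon>0$, with the
following property. If $(u,v)$ is stationary in $B_1$ and
$\EE:=\int_{B_1}e\le\varepsilon$, then
\[
\int_{B_\tau}e\le(C_0\tau^n+\eta)\,\EE\qquad\text{for all }0<\tau\le1/4 .
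\]
\end{Proposition}

\begin{proof}
We may assume that $0<\EE\le1$. We extend $f$, $g$ and $e$ by zero outside
$B_1$. The parameters $\eta_1,\eta_2\in(0,1/16)$ will be fixed at the end.

\step1 {\it Removal of the harmonic parts.} Let $u_0=\Gamma*g$ and
$v_0=\Gamma*f$. The functions $u_1=u-u_0$ and $v_1=v-v_0$ are harmonic in $B_1$.
The Calder\'on--Zygmund inequality gives
\[
\|u_0\|_{W^{2,(p+1)/p}(B_1)}\le C\EE^{\frac p{p+1}},\qquad
\|v_0\|_{W^{2,(q+1)/q}(B_1)}\le C\EE^{\frac q{q+1}} .
\]
Since $\frac p{p+1}>\frac1{q+1}$ and $\frac q{q+1}>\frac1{p+1}$, the interior
estimates for harmonic functions yield
\begin{equation}\label{harm}
\|u_1\|_{C^1(B_{7/8})}\le C\EE^{\frac1{q+1}},\qquad
\|v_1\|_{C^1(B_{7/8})}\le C\EE^{\frac1{p+1}} .
\end{equation}
The same bounds follow for $u_0$ in $L^{q+1}(B_{7/8})$ and for $v_0$ in
$L^{p+1}(B_{7/8})$. We apply \eqref{GN} after multiplication by a cut-off
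function, and we get $\int_{B_{3/4}}|\nabla u_0||\nabla v_0|\le C\EE$.

The identity $\dv\BB(w,z)=-\Delta w\,\nabla z-\Delta z\,\nabla w$ holds when one
of the two functions is smooth and the other is in $W^{2,1}_{loc}$. As $\BB$ is
bilinear, \eqref{stat} becomes
\[
\dv\big(\BB(u_0,v_0)-WI\big)=-g\nabla v_1-f\nabla u_1 .
\]
By \eqref{harm}, the right side has norm at most $C\EE$ in $L^1(B_{3/4})$. We
fix $\chi\in C_c^\infty(B_{3/4})$ with $\chi=1$ on $B_{1/2}$, and we set
\[
S=\chi\,\big(\BB(u_0,v_0)-WI\big),\qquad\rho=|S|+e .
\]
Proposition \ref{lowrank} applies with $M=C\EE$ and with $\eta_1$ in place of
$\eta$. Let $\Lambda$, $r$ and $\UU$ be given by it, and put
$\vartheta=\Lambda M$. As $\Lambda$ does not depend on the solution, $\vartheta$
is as small as we wish if $\varepsilon$ is small. We assume that
$2^n\vartheta\le1$.

\step2 {\it Pointwise estimates of the potentials.} We use the splitting
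argument of Hedberg \cite{He}. Let $\mathcal M$ be the Hardy--Littlewood maximal
operator and set
\[
G=(\mathcal Mg)^{\frac{p+1}p}+(\mathcal Mf)^{\frac{q+1}q},\qquad
\text{so that}\quad\int_{\R^n}G\le C\EE .
\]
By \eqref{growth} and H\"older's inequality,
\[
s^{-n}\int_{B_s(x)}|g|\le C\min\{G(x),\vartheta s^{-m}\}^{\frac p{p+1}}
\qquad\text{for }s>r(x).
\]
For $i=1,2$ we define
\[
P_ig(x)=\int\frac{|g(y)|\,dy}{\max\{r(x),|x-y|\}^{n-i}}
=(n-i)\int_{r(x)}^\infty s^{i-n-1}\int_{B_s(x)}|g|\,dy\,ds ,
\]
and $P_if$ in the same way. We have $\frac{mp}{p+1}=\alpha+2>2$. Splitting the
last integral at $s=(\vartheta/G(x))^{1/m}$, and arguing likewise for $f$, we
find
\[
P_ig\le C\vartheta^{\frac im}G^{\frac p{p+1}-\frac im},\qquad
P_if\le C\vartheta^{\frac im}G^{\frac q{q+1}-\frac im}
\]
almost everywhere. Because of \eqref{defm}, these bounds imply
\begin{equation}\label{hed}
(P_2g)^{q+1}+(P_2f)^{p+1}+P_1g\,P_1f\le C\vartheta^{2/m}G .
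\end{equation}
Outside $\UU$ we have $|u_0|\le CP_2g$ and $|v_0|\le CP_2f$. Together with
\eqref{harm}, this gives
\begin{equation}\label{outside}
\int_{B_\tau\setminus\UU}e\le C_0\tau^n\EE+C\vartheta^{2/m}\EE .
\end{equation}

\step3 {\it The energy in $\UU$.} Let $x\in\UU\cap B_{3/8}$ and $r=r(x)$. Then
$B_{2r}(x)\subset B_{1/2}$, and
$r^{m-n}\int_{B_{2r}(x)}e\le2^n\vartheta\le1$ by \eqref{growth}. We may
therefore apply Proposition \ref{highrank}, with $\eta_2$ in place of $\eta$, to
the solution rescaled by \eqref{scaling}. Every term scales like $r^m$, and we
obtain, at the point $x$,
\[
c\,\psi_r*e\le\sigma_k\big(\psi_r*(\BB(u_*,v_*)-WI)\big)+C\eta_2\av e
+C_{\eta_2}\big(\av u^{q+1}+\av v^{p+1}\big).
\]
Here $u_*=\Gamma*(g\one_{B_{2r}(x)})$ and $v_*=\Gamma*(f\one_{B_{2r}(x)})$. The
size of the kernels $\Gamma$ and $\nabla\Gamma$ shows that
\[
\av{u_0}(x)\le CP_2g(x),\qquad
\av{\nabla u_*}(x)+\sup_{B_r(x)}|\nabla(u_0-u_*)|\le CP_1g(x).
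\]
The same holds for $v_0$, $v_*$ and $f$. By bilinearity, replacing
$\BB(u_*,v_*)$ with $\BB(u_0,v_0)$ changes the average at $x$ by at most
$CP_1g(x)P_1f(x)$. From \eqref{harm} and \eqref{hed} we deduce that
\begin{equation}\label{pointwise}
c\,\psi_{r(x)}*e(x)\le\sigma_k\big(\psi_{r(x)}*S(x)\big)+C\eta_2\av e(x)
+C_{\eta_2}\big(\EE+\vartheta^{2/m}G(x)\big).
\end{equation}

If $y\in\UU\cap B_{1/4}$ and $|x-y|<r(y)/4$, then $x\in\UU\cap B_{3/8}$ and
$\psi_{r(x)}(x-y)\ge C^{-1}r(y)^{-n}$. Hence
\[
\int_{\UU\cap B_{1/4}}e\le C\int_{\UU\cap B_{3/8}}\psi_{r(x)}*e(x)\,dx .
\]
We insert \eqref{pointwise} and use \eqref{rank}, \eqref{fub} and
$|\UU|\le\eta_1$. We arrive at
\begin{equation}\label{inside}
\int_{\UU\cap B_{1/4}}e\le\Big[C(\eta_1+\eta_2)
+C_{\eta_2}\big(\eta_1+\vartheta^{2/m}\big)\Big]\EE .
\end{equation}
The proposition follows from \eqref{outside} and \eqref{inside} if we choose
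$\eta_2$, then $\eta_1$, and finally $\varepsilon$ small enough.
\end{proof}

\section{Proofs of Theorem \ref{small} and Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{small}]
By \eqref{scaling} we may take $x_0=0$ and $r=1$. We write $\EE=\EE(0,1)$.

\step1 We fix $\tau\le1/4$ with $2C_0\tau\le1$. Let $\varepsilon\le1$ be given
by Proposition \ref{decay} for $\eta=\tau^{n-1}/2$. After scaling, that
proposition says that
\[
\EE(y,\tau s)\le\tau^{m-1}\EE(y,s)\qquad
\text{if $B_s(y)\subseteq B_1$ and $\EE(y,s)\le\varepsilon$}.
\]
We set $\varepsilon_0=2^{-n}\varepsilon$. For $y\in B_{1/2}$ we have
$\EE(y,1/2)\le2^n\EE\le\varepsilon$. Since $m>1$, the estimate can be iterated,
and we obtain
\begin{equation}\label{morrey}
\int_{B_s(y)}e\le C\EE s^{n-1}\qquad\text{for }y\in B_{1/2},\ 0<s\le1/2 .
\end{equation}

\step2 We decompose $u=u_0+u_1$ as in the proof of Proposition \ref{decay}. By
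\eqref{morrey} and H\"older's inequality, for $y\in B_{1/2}$,
\[
|u_0(y)|\le C\int_0^{1/2}s\,\Big(\frac\EE s\Big)^{\frac p{p+1}}ds
+C\|g\|_{L^1(B_1)}\le C\EE^{\frac p{p+1}} .
\]
With \eqref{harm} this gives $|u|^{q+1}\le C\EE$ in $B_{1/2}$. In the same way
$|v|^{p+1}\le C\EE$ there. Thus $f$ and $g$ are bounded in $B_{1/2}$, and so
$u,v\in C^1(B_{1/2})$. Then $f$ and $g$ are locally H\"older continuous, and
Schauder's estimates show that $u,v\in C^2(B_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\OO$ be the largest open subset of $\Omega$ in which $u$ and $v$ are of
class $C^2$. Let $\Sigma$ be a compact subset of $\Omega\setminus\OO$, and let
$\delta>0$ be so small that the closed $\delta$-neighbourhood $\Sigma_\delta$ of
$\Sigma$ lies in $\Omega$. By Theorem \ref{small},
$\EE(x,\delta)>\varepsilon_0$ for all $x\in\Sigma$. We take a maximal disjoint
family of balls $B_\delta(x_i)$ with centres in $\Sigma$. The balls
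$B_{2\delta}(x_i)$ cover $\Sigma$, and
\[
\varepsilon_0\sum_i\delta^{n-m}\le\int_{\Sigma_\delta}e .
\]
Letting $\delta\to0$, we find $\HH^{n-m}(\Sigma)\le C\int_\Sigma e<\infty$. In
particular $|\Sigma|=0$, and then the same inequality gives
$\HH^{n-m}(\Sigma)=0$. As $\Omega\setminus\OO$ is a countable union of compact
sets, it is $\HH^{n-m}$-null.

Finally, let $u,v\ge0$. By the strong maximum principle and the equations, on
each component of $\OO$ either both functions vanish identically or both are
positive. The nonlinearities are smooth on $(0,\infty)$, so in both cases $u$
and $v$ are smooth.
\end{proof}

Letting $r\to\infty$ in Theorem \ref{small}, we also obtain a Liouville theorem.

\begin{Corollary}
Let $(u,v)$ be a stationary solution in $\R^n$, $n>m$, for which {\rm(a)},
{\rm(b)} or {\rm(c)} holds. If $\liminf_{r\to\infty}\EE(0,r)<\varepsilon_0$,
then $u=v=0$.
\end{Corollary}

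\begin{thebibliography}{99}
\bibitem{Al} W.~K. Allard, {\it An integrality theorem and a regularity theorem
for surfaces whose first variation with respect to a parametric elliptic
integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

\bibitem{Be} F. Bethuel, {\it On the singular set of stationary harmonic maps},
Manuscripta Math. 78 (1993), 417--443.

\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang, J. Wei, {\it A monotonicity
formula and a Liouville-type theorem for a fourth order supercritical problem},
Adv. Math. 258 (2014), 240--285.

\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati, F. Rindler,
{\it Scale-invariant bounds on thin sets for measures satisfying a first-order
PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{DR} G. De Philippis, F. Rindler, {\it On the structure of
$\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016),
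1017--1039.

\bibitem{DGH} L. Dupaigne, H. Hajlaoui, M. Ghergu, {\it Asymptotically
homogeneous solutions of the supercritical Lane--Emden system},
arXiv:2312.07097.

\bibitem{Ev} L.~C. Evans, {\it Partial regularity for stationary harmonic maps
into spheres}, Arch. Rational Mech. Anal. 116 (1991), 101--113.

\bibitem{FWWW} H. Fu, K. Wang, W. Wang, K. Wu, {\it Small-energy regularity for
stationary weak solutions of the Liouville equation}, arXiv:2609.26026.

\bibitem{FWZ} H. Fu, W. Wang, Z. Zhang, {\it Quantitative stratification and
sharp regularity estimates for supercritical semilinear elliptic equations},
arXiv:2408.06726.

\bibitem{GR} L. Gennaioli, F. Rindler, {\it Concentration phenomena and the
Vanishing Mass Conjecture}, arXiv:2608.20899.

\bibitem{GPWY} Y. Guo, S. Peng, W. Wang, T. Yuan, {\it The parabolic
Lane--Emden conjecture for $n\ge6$}, arXiv:2612.25960.

\bibitem{Ha} H. Hajlaoui, {\it On the regularity and partial regularity of
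extremal solutions of a Lane--Emden system}, Proc. Amer. Math. Soc. 147 (2019),
1987--1998.

\bibitem{He} L.~I. Hedberg, {\it On certain convolution inequalities}, Proc.
Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Ni} L. Nirenberg, {\it On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

\bibitem{OA} OpenAI, {\it The subcritical H\'enon--Lane--Emden conjecture},
preprint (2026), github.com/openai/math.

\bibitem{Pa} F. Pacard, {\it Partial regularity for weak solutions of a
nonlinear elliptic equation}, Manuscripta Math. 79 (1993), 161--172.

\bibitem{Riv} T. Rivi\`ere, {\it Everywhere discontinuous harmonic maps into
spheres}, Acta Math. 175 (1995), 197--226.

\bibitem{So} Ph. Souplet, {\it The proof of the Lane--Emden conjecture in four
space dimensions}, Adv. Math. 221 (2009), 1409--1427.

\bibitem{St} E.~M. Stein, {\it Singular Integrals and Differentiability
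Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
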